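\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bZ{\mathbb{Z}}
\newcommand\bR{\mathbb{R}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ep{\varepsilon}
\newcommand\ND{\textup{(ND)}}

\title{Real Schur roots and non-decreasing curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A simple curve in a punctured disc determines a sequence of real roots of an acyclic quiver, and every real Schur root is, up to sign, the last term of such a sequence. The revised Lee--Lee conjecture predicts that the sequence can be chosen non-decreasing. We disprove this conjecture. It fails for a quiver with three vertices, and for almost all acyclic quivers without multiple arrows. On the other hand, we prove it for every acyclic quiver in which any two vertices are adjacent. More generally, we determine exactly which connected acyclic quivers without a full subquiver of type $A_3$ satisfy the conjecture.
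\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The real Schur roots of an acyclic quiver $Q$ are the dimension vectors of its indecomposable representations without self-extensions. They can be described by curves. Take a disc with one puncture for each vertex, and join the punctures to the boundary by disjoint rays, in an order compatible with the arrows of $Q$. A simple curve which starts at the puncture $k_0$, crosses the rays $k_1,\ldots,k_m$ and ends at a base point on the boundary gives a sequence of roots
$$\al_{k_0},\quad s_{k_1}\al_{k_0},\quad\ldots,\quad s_{k_m}\cdots s_{k_1}\al_{k_0}.$$
K.-H.~Lee and K.~Lee \cite{LeeLee} conjectured, in an equivalent model, that the last terms of these sequences are the real Schur roots, up to sign. They proved this for $2$-complete quivers with three vertices, where \emph{$2$-complete} means that any two vertices are joined by at least two arrows. Felikson and Tumarkin \cite{FT} treated all $2$-complete quivers, and Nguyen \cite{Nguyen} all acyclic quivers.

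The revised form of the conjecture, studied by Hong \cite{Hong}, asks for more. It asserts that every acyclic quiver has the following property.
\begin{itemize}
\item[\ND] Every real Schur root is the last term of a coordinatewise non-decreasing sequence given by a simple curve. The compatible order of the rays may depend on the root.
\end{itemize}
For $2$-complete quivers, monotonicity is automatic once the curve has been pulled tight. Hong proved \ND\ for a range of Dynkin quivers, including those of types $A$, $D$ and $E_6$. We show that the revised conjecture is false (Propositions \ref{proposition:Path} and \ref{proposition:Simple}, and Corollary \ref{corollary:Random}).

\begin{theorem}\label{theorem:IntroFalse}
The real Schur root $(20,13,2)$ of the quiver $1\rightrightarrows 2\rightrightarrows 3$ is not given by a non-decreasing simple curve. Property \ND\ also fails for a quiver with seven vertices and no multiple arrows, and hence for almost all acyclic quivers without multiple arrows.
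\end{theorem}

The conjecture does hold well beyond the $2$-complete case. We call $Q$ \emph{layered} if its vertices can be partitioned into nonempty layers $L_1,\ldots,L_r$ such that there are no arrows inside a layer and, for $i\in L_p$ and $j\in L_q$ with $p<q$, the number of arrows $i\to j$ is at least one, and is at least two unless $|L_p|=|L_q|=1$. In particular, every acyclic quiver in which any two vertices are adjacent is layered. Our main result is the following (Theorem \ref{theorem:Classification} below).

\begin{theorem}\label{theorem:IntroMain}
Let $Q$ be a connected acyclic quiver with no full subquiver of Dynkin type $A_3$. Then $Q$ has property \ND\ if and only if $Q$ is layered. In that case every real Schur root is given by a strictly increasing simple curve.
\end{theorem}

This decides the question for all connected quivers with three vertices, and for all connected quivers in which every arrow is multiple. For quivers containing $A_3$ we obtain obstructions, but not a classification.

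We outline the proof. To a curve we attach the palindrome $k_m\cdots k_1k_0k_1\cdots k_m$. In \S\ref{section:Words} we show that simplicity of the curve forbids certain patterns in this word. We also show that two further patterns can be removed without changing the root, one by a twist around two punctures and one by a new choice of rays. In \S\ref{section:Layered} we take a shortest curve for a given root of a layered quiver. If its palindrome were not reduced in the Weyl group, it would contain one of these patterns. It is therefore reduced, and the curve is strictly increasing.

In \S\ref{section:Counterexamples} we construct real Schur roots whose non-decreasing sequences can be traced backwards almost uniquely, and in which a forbidden pattern always appears. In \S\ref{section:Classification} we check that these examples account for all quivers in Theorem \ref{theorem:IntroMain} which are not layered.

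\section{Preliminaries}

\subsection{Notations and conventions}

Throughout, $Q$ is a finite acyclic quiver, and representations are taken over an algebraically closed field. For distinct vertices $i,j$, let $b_{ij}=b_{ji}$ be the number of arrows between them. We call $i$ and $j$ \emph{adjacent} if $b_{ij}>0$. A total order on the vertices is \emph{admissible} if $i$ precedes $j$ whenever there is an arrow $i\to j$.

The root lattice has basis $(\al_i)$ and a symmetric form with $(\al_i,\al_i)=2$ and $(\al_i,\al_j)=-b_{ij}$. It is ordered coordinatewise. A real root $\be$ defines the reflection $s_\be(x)=x-(x,\be)\be$, and we write $s_i=s_{\al_i}$. The Weyl group $W$ is a Coxeter group in which $s_is_j$ has order $2$, $3$ or $\infty$ according as $b_{ij}=0$, $b_{ij}=1$ or $b_{ij}\geq2$. Its length function is denoted by $\ell$.

A vertex $i$ is a \emph{descent} of $w\in W$ if $\ell(ws_i)<\ell(w)$, or equivalently if $w\al_i<0$. If $i\neq j$ are both descents of $w$, then $\langle s_i,s_j\rangle$ is finite, and $w=w'w_0$ with $\ell(w)=\ell(w')+\ell(w_0)$, where $w_0$ is the longest element of this subgroup. These facts can be found in \cite[Chapters 2 and 4]{BB} and \cite[Chapter 3]{Kac}.

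A \emph{subword} always consists of consecutive letters.

\subsection{Curves}

A \emph{marked disc} for $Q$ is a closed oriented disc $D$ with a base point on its boundary, an interior point $p_i$ for each vertex $i$, and pairwise disjoint simple arcs $\rho_i$ from $p_i$ to the boundary which avoid the base point. We require that the ends of the $\rho_i$, read along the boundary from the base point, appear in an admissible order. The $p_i$ are the \emph{punctures} and the $\rho_i$ are the \emph{rays}. Up to homeomorphism, a marked disc is determined by this order.

A \emph{curve} is a simple arc $\gamma$ from a puncture $p_{k_0}$ to the base point whose interior avoids the punctures and the boundary, and meets the rays transversally in finitely many points. If it crosses $\rho_{k_1},\ldots,\rho_{k_m}$ in this order, its \emph{word} is $k_0k_1\cdots k_m$, its \emph{palindrome} is $k_m\cdots k_1k_0k_1\cdots k_m$, and its \emph{reflection} is the element of $W$ represented by the palindrome. We put
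$$\be_0=\al_{k_0},\qquad \be_j=s_{k_j}\be_{j-1}\quad(1\leq j\leq m),$$
and call $\be_m$ the \emph{root} of $\gamma$. The reflection of $\gamma$ is $s_{\be_m}$. The curve is \emph{non-decreasing} if $\be_0\leq\cdots\leq\be_m$, and \emph{strictly increasing} if moreover consecutive terms are distinct. Thus \ND\ says that every real Schur root is the root of a non-decreasing curve in some marked disc.

Cutting $D$ along all rays gives a disc $P$. The two copies of $\rho_i$ form one interval in the boundary of $P$, which we call \emph{side $i$}. A curve falls apart into disjoint chords of $P$. We call it \emph{tight} if consecutive letters of its word are distinct.

\begin{lemma}\label{lemma:Tight}
Every curve can be replaced by a tight curve whose palindrome is obtained by cancelling pairs of equal consecutive letters. This preserves the reflection. It also preserves the property of being non-decreasing, and in that case the root.
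\end{lemma}

\begin{proof}
This is the usual removal of bigons. Suppose that a chord has both ends on side $i$, and choose an innermost one, so that no other chord ends in the interval which it cuts off. This interval does not contain $p_i$ in its interior. Otherwise, of the two crossings at the ends of the chord, the one nearer to $p_i$ would have its second copy inside the interval. We can therefore push the chord across $\rho_i$. This deletes two consecutive crossings with $\rho_i$ or, if the chord starts at $p_i$, the first crossing. Repeating this gives a tight curve.

For a non-decreasing curve $k_1\neq k_0$. If $k_j=k_{j+1}$ with $j\geq1$, then $\be_{j-1}=\be_j=\be_{j+1}$, so the deletion does no harm.
\end{proof}

\begin{lemma}\label{lemma:Subquiver}
Property \ND\ passes from $Q$ to its opposite quiver and to its full subquivers.
\end{lemma}

\begin{proof}
The opposite quiver has the same real Schur roots, and its marked discs are the mirror images of those of $Q$. A real Schur root $\be$ of a full subquiver $Q'$ is a real Schur root of $Q$. If $\be$ is the root of a non-decreasing curve, then all $\be_j$ are supported on $Q'$. Hence $k_0$ lies in $Q'$, and $\be_j=\be_{j-1}$ whenever $k_j$ does not. We may therefore erase the punctures and rays outside $Q'$.
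\end{proof}

\subsection{Hurwitz moves}

A \emph{Hurwitz move} on a tuple of reflections replaces two consecutive entries $(t,t')$ by $(tt't,t)$ or by $(t',t'tt')$. We write $\sim$ for the resulting equivalence relation, and abbreviate $s_i$ to $i$ inside tuples. A root $\be$ \emph{belongs} to a tuple if $s_\be$ is an entry of an equivalent tuple.

We use the following known theorem. The equivalence of (1) and (2) comes from the transitive braid group action on complete exceptional sequences \cite{CB}. The equivalence with (3) is the original Lee--Lee conjecture \cite{Nguyen}; see also \cite{Bessis,FT}.

\begin{theorem}\label{theorem:Known}
Fix a marked disc with admissible order $i_1,\ldots,i_n$. For a positive real root $\be$, the following are equivalent:
\begin{enumerate}
\item $\be$ is a real Schur root,
\item $\be$ belongs to $(i_1,\ldots,i_n)$,
\item $s_\be$ is the reflection of a curve.
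\end{enumerate}
\end{theorem}

\begin{lemma}\label{lemma:Hurwitz}
\begin{enumerate}
\item A root which belongs to a subtuple belongs to the whole tuple.
\item If $\be$ belongs to $(t_1,\ldots,t_r)$, then $t_1\be$ belongs to $(t_2,\ldots,t_r,t_1)$ and $t_r\be$ belongs to $(t_r,t_1,\ldots,t_{r-1})$.
\item Every alternating product of odd length in $t$ and $t'$ is the first entry of a pair equivalent to $(t,t')$, and the second entry of another such pair.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), move the remaining entries to the left without changing those of the subtuple. For (2), the root $t_1\be$ belongs to $(t_1,t_1t_2t_1,\ldots,t_1t_rt_1)\sim(t_2,\ldots,t_r,t_1)$, and the other statement is symmetric. Part (3) follows by iterating either of the two moves.
\end{proof}

Note also that interchanging two consecutive commuting entries is a Hurwitz move.

\section{Words of curves}\label{section:Words}

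\subsection{Forbidden subwords}

A marked disc gives a cyclic order on the vertices. For distinct $x,y,z$, put $\ep(x,y,z)=1$ if the sides $x,y,z$ of $P$ appear counterclockwise, and $\ep(x,y,z)=-1$ otherwise. The next lemma is a form of the classical linking criterion for curves on surfaces; compare \cite{CL}.

\begin{lemma}\label{lemma:Linking}
Consider the palindrome of a tight curve.
\begin{enumerate}
\item If $xx'$ and $yy'$ are subwords and the four letters are distinct, then $\ep(x,x',y)=\ep(x,x',y')$.
\item Let $U$ be a nonempty word with first letter $u$ and last letter $u'$. If $xUy$ and $x'Uy'$ are subwords with $x\neq x'$ and $y\neq y'$, then $\ep(u,x,x')=-\ep(u',y,y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) says that two chords of the curve do not cross.

For (2), let $F$ be the free product of groups $\langle f_i\rangle$ of order two, one for each vertex. Take copies $P_g$ of $P$ for $g\in F$, and glue side $i$ of $P_g$ to side $i$ of $P_{gf_i}$ so that the two copies of $\rho_i$ are interchanged. The result is an oriented surface made of a tree of discs. It is a branched cover of $D$ with group $F$. The preimage of the curve is a union of disjoint arcs, each consisting of two lifts joined at a point above $p_{k_0}$. The sides crossed by each arc spell the palindrome. As the curve is tight, an arc visits each $P_g$ at most once.

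Using the action of $F$, we find two arcs on which the two occurrences of $U$ run through the same chain of discs. The arcs are distinct because $x\neq x'$. The union of the chain is a disc, which one arc crosses from side $x$ of the first member to side $y$ of the last, and the other from side $x'$ to side $y'$. If $\ep(u,x,x')=\ep(u',y,y')$, these sides appear on its boundary in the cyclic order $x,x',y,y'$ or $x',x,y',y$. In both cases the arcs would meet.
\end{proof}

\begin{corollary}\label{corollary:Forbidden}
Consider the palindrome of a tight curve.
\begin{enumerate}
\item If $zyz$ and $xyx'$ are subwords with $x,x'\neq z$, then $x\neq x'$ and $xx'$ is not a subword.
\item There is no subword $yzyxzyz$ with $x,y,z$ distinct.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), Lemma \ref{lemma:Linking}(2) with $U=y$ gives $\ep(y,z,x)=-\ep(y,z,x')$. Thus $x\neq x'$, and Lemma \ref{lemma:Linking}(1) excludes $xx'$. In (2), the subwords $y(zy)x$ and $x(zy)z$ would give $\ep(z,y,x)=-\ep(y,x,z)$, whereas $\ep$ is invariant under cyclic permutations.
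\end{proof}

\begin{lemma}\label{lemma:Staircase}
The palindrome of a tight curve has no subword of the form
$$a_0\,(a_1a_0)(a_2a_1)\cdots(a_ra_{r-1})\,a_r\qquad\text{with } r\geq2.$$
\end{lemma}

\begin{proof}
Suppose that $e_1\cdots e_{2r+2}$ is such a subword, and put $a_{r+1}=a_r$. Then $e_1=a_0$, $e_{2j}=a_j$ for $1\leq j\leq r+1$, and $e_{2j+1}=a_{j-1}$ for $1\leq j\leq r$. By tightness, any three consecutive terms of $a_0,\ldots,a_r$ are distinct. In particular $a_{r+1}\neq a_{r-2}$, so there is a least $i$ with $3\leq i\leq r+1$ and $a_i\neq a_{i-3}$.

We have $e_t=e_{t-3}$ for $5\leq t\leq 2i-1$. Put $U=e_2\cdots e_{2i-4}=e_5\cdots e_{2i-1}$. This word begins with $a_1$ and ends with $a_{i-2}$, and both $a_0Ua_{i-3}$ and $a_2Ua_i$ are subwords. Lemma \ref{lemma:Linking}(2) and the $3$-periodicity of $a_0,\ldots,a_{i-1}$ give
$$\ep(a_{i-2},a_{i-3},a_i)=-\ep(a_1,a_0,a_2)=-\ep(a_{i-2},a_{i-3},a_{i-1}).$$
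Hence $a_i\neq a_{i-1}$, so that $i\leq r$. The subwords $a_{i-2}a_{i-3}$ and $a_ia_{i-1}$ now contradict Lemma \ref{lemma:Linking}(1).
\end{proof}

\subsection{Twists}

We call a curve \emph{shortest} if no curve with the same reflection, in any marked disc for $Q$, has a shorter word. Shortest curves are tight by Lemma \ref{lemma:Tight}.

If $b_{xy}=1$, the cube of a half twist around $p_x$ and $p_y$ does not change the reflection of a curve. For three punctures, reductions of this kind appear in \cite{LeeLee2}. The point of the next proof is that if one strand of a simple curve winds too far, then a single twist shortens it without lengthening any other strand.

\begin{proposition}\label{proposition:Twist}
If $b_{xy}=1$, then the palindrome of a shortest curve has no subword $xyxy$.
\end{proposition}

\begin{proof}
Cut $D$ along all rays except $\rho_x$ and $\rho_y$. We obtain a disc $\Delta$ with two punctures, in which the curve falls apart into disjoint strands. Identify $\Delta$ with the quotient of the strip $\bR\times[-1,1]$ by the group $G$ generated by the half-turns about the points $(n,0)$, $n\in\bZ$. We do this so that the segment $\{n\}\times[-1,1]$ covers $\rho_x$ for even $n$ and $\rho_y$ for odd $n$. The group $G$ contains the horizontal translation by $2$.

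The preimage of the strands is a $G$-invariant family of disjoint arcs with ends on the boundary of the strip. If $k_0\in\{x,y\}$, the arcs above the first strand pass through the points $(n,0)$ lying over $p_{k_0}$. The nonempty words spelled by the arcs are the maximal subwords of the palindrome in the letters $x$ and $y$. By tightness, an arc crosses each vertical segment at most once.

An arc with both ends on the same boundary line is disjoint from its translate by $2$. Its ends are therefore less than $2$ apart, and its word has length at most $2$. The other arcs will be called \emph{spanning}. For a spanning arc with ends $(a,1)$ and $(c,-1)$, put $\lambda=\lfloor a\rfloor-\lfloor c\rfloor$. This number is $G$-invariant, and the word of the arc has length $|\lambda|$.

Suppose that $xyxy$ occurs. After reversing the horizontal coordinate if necessary, there is a spanning arc $A'$ with ends $(a',1)$, $(c',-1)$ and with $\lambda'\geq4$. We claim that every spanning arc $A$ has $\lambda\geq3$. Let its ends be $(a,1)$ and $(c,-1)$. We may assume that $A$ is not a translate of $A'$, and translate $A'$ by an even integer so that $a<a'<a+2$. Disjointness gives $c<c'<c+2$, whence
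$$\lambda'-\lambda=(\lfloor a'\rfloor-\lfloor a\rfloor)-(\lfloor c'\rfloor-\lfloor c\rfloor)\leq2.$$
So the claim can only fail if $\lambda=2$, $\lambda'=4$ and $\lfloor c'\rfloor=\lfloor c\rfloor$. After an integral shift of the coordinate, we then have
$$0<c<c'<1,\qquad 2<a<3,\qquad 4<a'<5.$$
The half-turn about $(2,0)$ sends $A'$ to an arc with ends $(4-c',1)$ and $(4-a',-1)$. Since $4-c'>a$ and $4-a'<c$, this arc meets $A$. This contradiction proves the claim.

Now consider $h(s,t)=(s-3t-3,t)$. It normalizes $G$, translates the upper boundary line by $-6$, and fixes the lower one. It thus induces a homeomorphism of $\Delta$ which fixes the boundary and interchanges the two punctures, and hence a homeomorphism of $D$. Apply this to the curve, and make the image transverse to the rays.

Up to cancellation of equal consecutive letters, the word of a non-spanning arc is unchanged. The word of a spanning arc is multiplied at its upper end by $(xy)^3$ or $(yx)^3$, and its new length is $|\lambda-6|$. As $(s_xs_y)^3=1$, the reflection of the curve is unchanged. By the claim, $|\lambda-6|\leq\lambda$ for every spanning arc, with strict inequality for $A'$. Lemma \ref{lemma:Tight} now gives a shorter curve with the same reflection, a contradiction.
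\end{proof}

\subsection{Changing the rays}

\begin{proposition}\label{proposition:Layer}
Let $L$ be a layer of a layered quiver. In the palindrome of a shortest curve, a subword with all its letters in $L$ has no repeated letter.
\end{proposition}

\begin{proof}
The elements of $L$ are consecutive in every admissible order, and permuting them gives another admissible order. Let $J$ be an interval of the boundary of $D$ which contains the ends of the rays $\rho_i$ with $i\in L$, and contains neither the base point nor the end of another ray. Cut $D$ along the rays outside $L$ to obtain a disc $\Delta$.

The strands of the curve in $\Delta$ are disjoint and do not meet $J$. We may therefore identify $\Delta$ with a tall rectangle with top side $J$, in such a way that the strands become semicircles based on the bottom side. If $k_0\in L$, the first strand becomes instead a short vertical segment with upper end $p_{k_0}$. We may assume that the punctures lie on distinct vertical lines.

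Replace each $\rho_i$ with $i\in L$ by the vertical segment from $p_i$ to $J$. This gives a new marked disc for $Q$. A semicircle crosses the new $\rho_i$ once if it separates $p_i$ from $J$, and does not cross it otherwise. It crossed the old $\rho_i$ an odd or an even number of times in these two respective cases. The vertical strand, if present, crosses no new ray. Since the $s_i$ with $i\in L$ commute, the reflection of the curve is unchanged. If a subword of the old palindrome with letters in $L$ had a repeated letter, the new palindrome would be strictly shorter.
\end{proof}

\section{Layered quivers}\label{section:Layered}

In this section $Q$ is layered. Thus if $b_{yz}=1$, then each of $y$ and $z$ is adjacent to every other vertex. If a layer $L$ has more than one element, then $W$ is the free product of $\langle s_i\mid i\in L\rangle\cong(\bZ/2)^{L}$ and $\langle s_i\mid i\notin L\rangle$.

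\begin{lemma}\label{lemma:Descent}
Let $y$ and $z$ be descents of $w\in W$ with $b_{yz}=1$. Then $z$ is the only descent of $ws_y$, and $y$ is a descent of $ws_ys_z$.
\end{lemma}

\begin{proof}
The element $w$ has a reduced expression ending in $s_ys_zs_y$. Hence $z$ is a descent of $ws_y$ and $y$ is a descent of $ws_ys_z$. We prove uniqueness by induction on $\ell(w)$. Let $x\neq z$ be another descent of $ws_y$. Then $x\neq y$. As $\langle s_x,s_z\rangle$ is finite and $z$ is adjacent to $x$, we have $b_{zx}=1$. By induction, applied to $ws_y$ and its descents $z,x$, the only descent of $ws_ys_z$ is $x$. But $y$ is also a descent of this element, a contradiction.
\end{proof}

\begin{proposition}\label{proposition:Reduced}
The palindrome of a shortest curve is a reduced word in $W$.
\end{proposition}

\begin{proof}
Write the palindrome as $l_1\cdots l_N$, and put $w_j=s_{l_1}\cdots s_{l_j}$. If it is not reduced, there is a $j$ such that $\ell(w_j)=j$ and $l_{j+1}$ is a descent of $w_j$. The distinct vertices $a_0=l_{j+1}$ and $a_1=l_j$ are then both descents of $w_j$, so $b_{a_0a_1}\leq1$.

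Assume that $b_{a_0a_1}=0$. Then $a_0$ and $a_1$ lie in one layer $L$. By the normal form in a free product, $a_0$ occurs in the longest final subword of $l_1\cdots l_j$ with letters in $L$. As $l_{j+1}=a_0$, this contradicts Proposition \ref{proposition:Layer}.

Hence $b_{a_0a_1}=1$. By Lemma \ref{lemma:Descent}, we have $l_{j-1}=a_0$, and $a_1$ is a descent of $w_{j-2}$. Put $a_2=l_{j-2}$. If $a_2=a_1$, we stop. Otherwise $a_1$ and $a_2$ are distinct descents of $w_{j-2}$. They are adjacent, so $b_{a_1a_2}=1$. Lemma \ref{lemma:Descent} now shows that $l_{j-3}=a_1$ and that $a_2$ is a descent of $w_{j-4}$. We put $a_3=l_{j-4}$ and continue in the same way.

Since the identity has no descents, the process stops with $a_{r+1}=a_r$ for some $r\geq1$. Reading backwards from $l_{j+1}$, we have found the word
$$a_0\,(a_1a_0)(a_2a_1)\cdots(a_ra_{r-1})\,a_r.$$
It is a subword of the palindrome, because the latter is symmetric. For $r=1$ this contradicts Proposition \ref{proposition:Twist}, and for $r\geq2$ it contradicts Lemma \ref{lemma:Staircase}.
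\end{proof}

\begin{theorem}\label{theorem:Layered}
Every real Schur root of a layered quiver is the root of a strictly increasing curve.
\end{theorem}

\begin{proof}
Let $\be$ be a real Schur root. By Theorem \ref{theorem:Known}, there is a shortest curve with reflection $s_\be$. The reflection $t_j=s_{\be_j}$ is represented by the central subword $k_j\cdots k_0\cdots k_j$ of its palindrome.

Assume inductively that $\be_j>0$, and put $i=k_{j+1}$. Proposition \ref{proposition:Reduced} shows that $i$ is not a descent of $t_j$, and that $s_it_js_i\neq t_j$. By the second statement, $\be_j\neq\al_i$ and $(\be_j,\al_i)\neq0$. By the first, the root
$$t_j\al_i=\al_i-(\be_j,\al_i)\be_j$$
is positive. As $\be_j$ has a positive coordinate at some vertex other than $i$, we get $(\be_j,\al_i)<0$. Hence $\be_{j+1}>\be_j$.

The curve is thus strictly increasing. Its root is positive and has reflection $s_\be$, so it equals $\be$.
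\end{proof}

\section{Counterexamples}\label{section:Counterexamples}

In this section, non-decreasing curves are assumed to be tight, as Lemma \ref{lemma:Tight} allows. Real Schur roots are recognized by Theorem \ref{theorem:Known}(2) and Lemma \ref{lemma:Hurwitz}. We write $i\Rightarrow j$ if there are at least two arrows from $i$ to $j$.

\subsection{Tracing a curve backwards}

All roots $\be_j$ of a non-decreasing curve are positive, and
\begin{equation}\label{equation:Backwards}
(\be_j,\al_{k_j})\geq0,\qquad \be_{j-1}=s_{k_j}\be_j\qquad(j\geq1).
\end{equation}
If $\be_j$ is not simple, then $j\geq1$. If moreover only one simple root pairs non-negatively with $\be_j$, then \eqref{equation:Backwards} determines $k_j$ and $\be_{j-1}$.

\begin{definition}
A positive root $\be$ is \emph{peaked} at $k$ if $(\be,\al_k)>0$, if $(\be,\al_i)\leq0$ for all $i\neq k$, and if $(\be,\al_i)\leq-(\be,\al_k)$ whenever $b_{ik}\geq2$. It is \emph{sharply peaked} at $k$ if in addition $(\be,\al_i)<0$ for all $i\neq k$.
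\end{definition}

The simple root $\al_k$ is peaked at $k$, and it is sharply peaked if $k$ is adjacent to all other vertices.

\begin{lemma}\label{lemma:Peaked}
Let $\be$ be peaked at $k$, and let $b_{kl}\geq2$. Then $s_l\be$ is peaked at $l$ and $s_l\be>\be$. If $(s_l\be,\al_i)=0$, then $(\be,\al_i)=0$ and $b_{il}=0$. In particular, if $\be$ is sharply peaked, so is $s_l\be$.
\end{lemma}

\begin{proof}
Put $e=-(\be,\al_l)\geq(\be,\al_k)>0$. Then $s_l\be=\be+e\al_l$ and $(s_l\be,\al_l)=e$. For $i\neq l$ we have
$$(s_l\be,\al_i)=(\be,\al_i)-b_{il}e.$$
If $b_{il}\geq2$, this is at most $e-2e=-e$. If $b_{il}\leq1$, then $i\neq k$ and both terms are non-positive.
\end{proof}

\subsection{Three vertices}

\begin{proposition}\label{proposition:Path}
Let $Q$ be a quiver $1\Rightarrow2\Rightarrow3$. For every $N\geq1$, the root $\be=s_1s_2s_1(s_2s_3)^N\al_2$ is a real Schur root, and it is not the root of a non-decreasing curve.
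\end{proposition}

\begin{proof}
Let $\xi$ be any root belonging to $(3,2,1)$. By Lemma \ref{lemma:Hurwitz}(2) and the relation $s_1s_3=s_3s_1$,
\begin{equation}\label{equation:Rotations}
\begin{aligned}
s_1\xi&\text{ belongs to }(1,3,2),\\
s_2s_1\xi&\text{ belongs to }(2,1,3)\sim(2,3,1),\\
s_1s_2s_1\xi&\text{ belongs to }(1,2,3).
\end{aligned}
\end{equation}
The root $\xi=(s_2s_3)^N\al_2$ belongs to $(3,2)$, so $\be$ belongs to $(1,2,3)$.

By Lemma \ref{lemma:Peaked}, all roots in the sequence leading from $\al_2$ to $\be$ are sharply peaked. In particular $\be$ is positive, so it is a real Schur root. By \eqref{equation:Backwards}, a non-decreasing curve with root $\be$ can be traced back to $\al_2$. It must start there, since $s_2\al_2$ is negative. Its word is therefore $2\,(32)^N\,121$. The palindrome contains both $323$ and $121$, contradicting Corollary \ref{corollary:Forbidden}(1).
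\end{proof}

\begin{example}
For $b_{12}=b_{23}=2$ and $N=1$ we get $\be=(20,13,2)$. This is the root of a curve with word $21312121$, whose sequence of roots is
$$(0,1,0),\ (2,1,0),\ (2,1,2),\ (0,1,2),\ (0,3,2),\ (6,3,2),\ (6,13,2),\ (20,13,2).$$
The decrease disappears if we replace the subword $131$ by $3$, but the resulting word does not come from a simple curve.
\end{example}

\begin{proposition}\label{proposition:Mixed}
Let $Q$ have vertices $u,v,w$ with $b_{uv}=a\geq2$, $b_{vw}=1$ and $b_{uw}=0$. Then \ND\ fails for every acyclic orientation.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:Subquiver}, it suffices to treat the orientations given by the orders $(u,w,v)$ and $(w,v,u)$. Put
$$\eta=s_vs_us_v\al_w,\qquad \delta=s_vs_u\eta,\qquad \theta=s_vs_ws_u\delta,\qquad \be=s_vs_u\theta.$$
Let $t=(s_vs_u)^3s_v$. By Lemma \ref{lemma:Hurwitz}(3), we have $(w,v,u)\sim(w,t,t')\sim(t,ts_wt,t')$ for some $t'$. Hence $t\al_w=s_vs_u\delta$ belongs to $(w,v,u)$. Five applications of Lemma \ref{lemma:Hurwitz}(2) show that
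$$s_vs_ws_us_vs_w\,(s_vs_u\delta)=s_vs_ws_u\,(s_ws_vs_w)\,s_u\delta=s_vs_us_vs_ws_u\delta=\be$$
belongs to $(u,w,v)$. A sixth shows that $s_u\be$ belongs to $(w,v,u)$.

Put $d=a^2-1\geq3$, and
$$p=ad(d-2),\qquad q=d^2-d-1,\qquad r=d^2-2,\qquad e=ap+r-q.$$
These numbers are positive, and $q<r$, $q<ap$ and $p<e$. The pairings with the simple roots are as follows.
$$\begin{array}{c|ccc}
 & \al_u & \al_v & \al_w\\ \hline
\eta & -a(d-1) & d & 1-d\\
s_u\eta & a(d-1) & -q & 1-d\\
\delta & -p & q & -r\\
s_u\delta & p & q-ap & -r\\
s_w\delta & -p & q-r & r\\
s_us_w\delta & p & -e & r\\
\theta & p-ae & e & q-ap
\end{array}$$
These roots are all at least $\eta=a\al_u+a^2\al_v+\al_w$, so they are positive and not simple. The root $\theta$ is sharply peaked at $v$. By Lemma \ref{lemma:Peaked}, the roots $s_u\theta$, $\be$ and $s_u\be$ are sharply peaked as well. In particular $\be$ and $s_u\be$ are real Schur roots for the two respective orientations.

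Trace back a non-decreasing curve with root $\be$ or $s_u\be$. By the table, the only choice occurs at $s_us_w\delta$, and both options lead to $\delta$. The word of the curve therefore contains
$$vuv\,uw\,vuv\qquad\text{or}\qquad vuv\,wu\,vuv.$$
The first contains $uvuwvuv$ and the second contains $vuvwuvu$. Both contradict Corollary \ref{corollary:Forbidden}(2).
\end{proof}

\subsection{Four vertices}

\begin{proposition}\label{proposition:Zigzag}
Property \ND\ fails for every quiver $3\Leftarrow2\Rightarrow1\Leftarrow4$.
\end{proposition}

\begin{proof}
Let $t=s_2s_3s_2s_3s_2$. Since $(3,2,1)\sim(t',t,1)\sim(t',ts_1t,t)$ for some $t'$, the root $\xi=t\al_1$ belongs to $(3,2,1)$. By \eqref{equation:Rotations}, the root $s_1s_2s_1\xi$ belongs to $(4,1,2,3)$. Hence $\be=s_1s_4s_1s_2s_1\xi$ belongs to $(2,3,4,1)$, which is an admissible order.

By Lemma \ref{lemma:Peaked}, all roots in the sequence leading from $s_2\al_1$ to $\be$ are sharply peaked. So $\be$ is a real Schur root, and the word of a non-decreasing curve with root $\be$ ends in $2323212141$. It contains $323$ and $121$, contradicting Corollary \ref{corollary:Forbidden}(1).
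\end{proof}

\begin{proposition}\label{proposition:Paw}
Let $Q$ have arrows $2\Rightarrow1$, $2\Rightarrow3$ and $2\Rightarrow4$, at least one arrow $4\to1$, and no other arrows. Then \ND\ fails.
\end{proposition}

\begin{proof}
Let $\delta=s_2s_1s_2s_3\al_2$ and $t=s_1s_4s_1$. By \eqref{equation:Rotations}, $\delta$ belongs to $(2,1,3)$, and so to $(t,2,1,3)$. Hence $\be=t\delta$ belongs to
$$(2,1,3,t)\sim(2,1,t,3)\sim(2,4,1,3).$$
The last tuple is an admissible order, and $\be$ has a positive coordinate at $2$. So $\be$ is a real Schur root.

All roots in the sequence leading from $\al_2$ to $\delta$ are sharply peaked. If $b_{14}\geq2$, this continues up to $\be$, and a non-decreasing curve with root $\be$ has word $23212\,141$.

If $b_{14}=1$, then $t$ is the longest element of $\langle s_1,s_4\rangle$. As $\delta$ pairs negatively with $\al_1$ and $\al_4$, its orbit under this group consists of the two chains
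$$\delta<s_1\delta<s_4s_1\delta<\be,\qquad \delta<s_4\delta<s_1s_4\delta<\be,$$
and none of these roots is orthogonal to $\al_1$ or $\al_4$. They all pair negatively with $\al_3$. By Lemma \ref{lemma:Peaked}, $s_1\delta$ and $s_4\delta$ pair negatively with $\al_2$, and hence so do the larger roots in the orbit. Tracing back from $\be$, we must therefore follow one of the two chains. The word is $23212\,141$ or $23212\,414$.

In every case the palindrome contains $323$, $14$, and one of $121$ and $124$. This contradicts Corollary \ref{corollary:Forbidden}(1).
\end{proof}

\subsection{Quivers without multiple arrows}

\begin{proposition}\label{proposition:Simple}
Let $Q$ have vertices $z_1,\ldots,z_4,c,x,y$ and single arrows
$$z_i\to c,\qquad z_i\to y\quad(1\leq i\leq4),\qquad c\to x,\qquad x\to y.$$
Then $\be=\al_{z_1}+\cdots+\al_{z_4}+3\al_x+3\al_y$ is a real Schur root, and it is not the root of a non-decreasing curve.
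\end{proposition}

\begin{proof}
Write $\mathbf z$ for $z_1,\ldots,z_4$. We have $\be=s_xs_ys_{z_4}\cdots s_{z_1}\al_y$. As $\al_y$ belongs to $(\mathbf z,y)$, five applications of Lemma \ref{lemma:Hurwitz}(2) show that $s_x\be$ belongs to $(\mathbf z,y)$, and so to $(\mathbf z,y,x)$. Hence $\be$ belongs to $(x,\mathbf z,y)\sim(\mathbf z,x,y)$. This is a subtuple of the admissible order $(\mathbf z,c,x,y)$, so $\be$ is a real Schur root.

The relevant pairings are
$$\begin{array}{c|cccc}
 & \al_{z_i} & \al_c & \al_x & \al_y\\ \hline
\be & -1 & -7 & 3 & -1\\
s_x\be & -1 & -4 & -3 & 2\\
s_ys_x\be & 1 & -4 & -1 & -2
\end{array}$$
By \eqref{equation:Backwards}, the word of a non-decreasing curve with root $\be$ ends in $z_iyx$ for some $i$. The curve thus has a chord from side $z_i$ to side $y$, and a chord from side $x$ to the base point. In every admissible order $x$ lies between $z_i$ and $y$, so these chords cross.
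\end{proof}

\begin{corollary}\label{corollary:Random}
Form a quiver on $\{1,\ldots,n\}$ by including each arrow $i\to j$ with $i<j$ independently with probability $\frac12$. The probability that it has property \ND\ tends to zero as $n\to\infty$.
\end{corollary}

\begin{proof}
Choose $\lfloor n/7\rfloor$ disjoint sets of seven vertices. Independently, each spans a copy of the quiver of Proposition \ref{proposition:Simple} with probability at least $2^{-21}$. Now apply Lemma \ref{lemma:Subquiver}.
\end{proof}

\section{Classification}\label{section:Classification}

\begin{theorem}\label{theorem:Classification}
Let $Q$ be a connected acyclic quiver with no full subquiver of Dynkin type $A_3$. The following are equivalent:
\begin{enumerate}
\item $Q$ is layered,
\item every real Schur root is the root of a strictly increasing curve,
\item $Q$ has property \ND.
\end{enumerate}
\end{theorem}

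\begin{proof}
Theorem \ref{theorem:Layered} shows that (1) implies (2), and (2) clearly implies (3). Assume (3). By Lemma \ref{lemma:Subquiver}, no quiver from \S\ref{section:Counterexamples}, and no opposite of one, is a full subquiver of $Q$.

Let $i$ and $j$ be distinct non-adjacent vertices with a common neighbour $k$. The hypothesis on $A_3$ and Propositions \ref{proposition:Path} and \ref{proposition:Mixed} give
\begin{equation}\label{equation:Triple}
i\Rightarrow k\Leftarrow j\qquad\text{or}\qquad i\Leftarrow k\Rightarrow j.
\end{equation}

We claim that if $x$ and $y$ are adjacent, then every other vertex is adjacent to one of them. Otherwise, since $Q$ is connected, there is a vertex $z$ at distance exactly two from $\{x,y\}$. We may assume that some vertex $k$ is adjacent to both $z$ and $x$. If $k$ is not adjacent to $y$, then \eqref{equation:Triple} shows that $z,k,x,y$ span a quiver as in Proposition \ref{proposition:Zigzag}. If $k$ is adjacent to $y$, then \eqref{equation:Triple} shows that they span a quiver as in Proposition \ref{proposition:Paw}, or its opposite. Both are impossible, which proves the claim.

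It follows that being equal or non-adjacent is an equivalence relation. We take its classes as layers, so that any two vertices in different layers are adjacent. By \eqref{equation:Triple}, all arrows between two given layers point in the same direction, and they are multiple if one of the two layers has more than one element. As $Q$ is acyclic, these directions order the layers totally. Hence $Q$ is layered.
\end{proof}

\begin{corollary}
A connected acyclic quiver with three vertices has property \ND\ if and only if one of the following holds:
\begin{enumerate}
\item its vertices are pairwise adjacent,
\item it is of Dynkin type $A_3$,
\item it is of the form $i\Rightarrow k\Leftarrow j$ or $i\Leftarrow k\Rightarrow j$.
\end{enumerate}
\end{corollary}

\begin{proof}
Type $A_3$ is covered by \cite{Hong}, and all other cases by Theorem \ref{theorem:Classification}.
\end{proof}

\begin{remark}
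Every acyclic quiver with at most two vertices is layered. The counterexamples of Propositions \ref{proposition:Path} and \ref{proposition:Mixed} therefore have the least possible number of vertices.
\end{remark}

\end{document}
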